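\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Cost of Joint Triangularization\\ for MIMO Networks with Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A common message can be sent to $K$ MIMO users with scalar codes by jointly triangularizing their $n\times n$ channel matrices over a block of $N$ channel uses. The best known construction discards $n^K-n$ of the $nN$ dimensions, and so needs exponentially long blocks. In this work, the loss is reduced to $O(K^2)$ for every fixed $n$, and to $O(K)$ when $n$ is a prime power or twice a prime power, which includes all $n\le 11$. Conversely, a loss of $(n-1)(K-1)$ is shown to be unavoidable. For real-valued $2\times2$ matrices the optimal loss is exactly $K-1$. Finally, for \emph{every} $n\ge2$, the fraction of lost dimensions can be made to vanish if and only if $N/K\to\infty$.
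\end{abstract}

\section{Introduction}
\label{s:intro}

Matrix decompositions allow codes designed for the scalar additive white Gaussian noise (AWGN) channel to be used over multiple-input multiple-output (MIMO) channels. For a single user, the geometric mean decomposition (GMD) \cite{GMD}, together with successive interference cancellation (SIC), yields scalar channels of equal gains. The ``Network Modulation'' approach of Khina, Kochman and Erez \cite{JET} extends this idea to networks, where one precoder has to serve several channels.

The basic example is \emph{multicasting}. A transmitter with $n$ antennas sends one message over the channels
\begin{equation}\label{eq:channel}
 \mathbf y_i=H_i\mathbf x+\mathbf z_i\,,\qquad i=1,\ldots,K\,,
\end{equation}
where the noises $\mathbf z_i$ are white Gaussian of unit power, the input is power constrained, and all terminals know the matrices $H_i$. A simultaneous GMD of the $K$ channels, or $K$-GMD, would achieve capacity, but it need not exist.

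Khina, Hitron and Erez \cite{KHE} showed that a $K$-GMD does exist if $N$ channel uses are processed together and some of the $nN$ dimensions are discarded. For $K=2$ they discard $n(n-1)$ dimensions. For general $K$, the later works \cite{LKHE,KLHE} discard $n^K-n$, which to our knowledge is the best bound available. The block length must then be exponential in $K$. On the basis of numerical evidence, it was suggested in \cite{LKHE} that shorter blocks should suffice.

We show that the required block length is in fact linear in $K$. Denote by $L(n,K,N)$ the number of dimensions that must be discarded in the worst case, and by $L(n,K)$ its supremum over $N$. We prove the following.
\begin{itemize}
\item $L(n,K)\ge(n-1)(K-1)$ (Section~\ref{s:lower}).
\item For real-valued $2\times2$ matrices, the optimal loss is exactly $K-1$ (Section~\ref{s:two}).
\item $L(n,K)=\Theta(K)$ for every fixed $n$ that is a prime power or twice a prime power (Section~\ref{ss:linear}).
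\item For all $n$, we have $L(n,K)\le72n^8K^2$ and $L(n,K,N)\le9n^3K^{1/3}N^{2/3}$ (Section~\ref{ss:general}).
\end{itemize}

The earlier constructions treat one user at a time, and each user multiplies the loss by about $n$. We treat all the users at once, by a single paraunitary filter. Its existence follows from a Borsuk--Ulam argument, patterned on Alon's proof of the necklace splitting theorem \cite{Alon}.

\section{Background: Nearly-Optimal $K$-GMD}
\label{s:background}

In this section we recall the decomposition of \cite{KHE}, and restate it as a condition on the precoder alone. Throughout, $n\ge2$ and $K\ge2$.

\subsection{Triangularization of Extended Matrices}

Let $A_1,\ldots,A_K$ be complex $n\times n$ matrices with $|\det A_i|=1$, and let $\AAA_i\triangleq I_N\otimes A_i$. A \emph{$K$-GMD with $m$ streams} consists of $nN\times m$ matrices $\UUU_1,\ldots,\UUU_K,\VVV$ with orthonormal columns, such that
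\begin{equation}\label{eq:kgmd}
 \UUU_i^\dagger\AAA_i\VVV=
 \begin{pmatrix}1&\cdots&*\\ &\ddots&\vdots\\ 0&&1\end{pmatrix},
 \qquad i=1,\ldots,K\,.
\end{equation}
Its \emph{loss} is $nN-m$, and $m=0$ is allowed. Thus, $L(n,K,N)$ is the least $\ell$ such that every $K$-tuple has a $K$-GMD with loss at most $\ell$.

\subsection{Gains and the Multicast Scheme}

Let $\bv_1,\ldots,\bv_m$ be the columns of $\VVV$. The $k$-th \emph{gain} $\rho_k$ of user $i$ is the distance from $\AAA_i\bv_k$ to the span of $\AAA_i\bv_1,\ldots,\AAA_i\bv_{k-1}$. Equivalently, $(\rho_1\cdots\rho_k)^2$ is the $k$-th leading principal minor of $\VVV^\dagger\AAA_i^\dagger\AAA_i\VVV$.

\begin{lemma}\label{lem:gains}
A matrix $\VVV$ with orthonormal columns is part of a $K$-GMD \emph{if and only if} all the gains of all the users are at least $1$.
\end{lemma}

\begin{IEEEproof}
Fix a user. If \eqref{eq:kgmd} holds, the $k$-th column of $\UUU_i$ is a unit vector that is orthogonal to $\AAA_i\bv_l$ for $l<k$ and has inner product $1$ with $\AAA_i\bv_k$. Hence $\rho_k\ge1$.

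Conversely, let $\bq_1,\ldots,\bq_m$ be the Gram--Schmidt orthonormalization of the columns of $\AAA_i\VVV$. If $m=nN$, the gains have product $1$, so they all equal $1$, and the $\bq_k$ can serve as the columns of $\UUU_i$. Otherwise, take a unit vector $\bw_m$ orthogonal to all the $\bq_k$. For $k=m,\ldots,1$, let $\cos\theta_k=1/\rho_k$ and
\begin{align*}
 \bu_k&=\cos\theta_k\,\bq_k+\sin\theta_k\,\bw_k\,,\\
 \bw_{k-1}&=-\sin\theta_k\,\bq_k+\cos\theta_k\,\bw_k\,.
\end{align*}
The $\bu_k$ are orthonormal, and $\bw_k$ is orthogonal to $\bq_1,\ldots,\bq_k$. Hence $\UUU_i=(\bu_1\cdots\bu_m)$ satisfies \eqref{eq:kgmd}.
\end{IEEEproof}

To apply this to \eqref{eq:channel}, take an input covariance $C$ for which all the users have mutual information at least $R$. Let $G_i^\dagger G_i=I+C^{1/2}H_i^\dagger H_iC^{1/2}$ and $A_i=G_i/|\det G_i|^{1/n}$, and precode by $(I_N\otimes C^{1/2})\VVV$. Under MMSE SIC, starting from the last stream, stream $k$ has $1+\mathrm{SINR}=|\det G_i|^{2/n}\rho_k^2\ge2^{R/n}$. Scalar codes of rate $R/n$ therefore achieve $mR/(nN)$ bits per channel use.

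\section{A Lower Bound on the Loss}
\label{s:lower}

We first show that each additional user can cost $n-1$ dimensions.

\begin{thm}[Converse]\label{thm:lower}
There exist real diagonal matrices $A_1,\ldots,A_K$ with unit determinants such that, for every $N$, any $K$-GMD with $m$ streams satisfies
\begin{equation}\label{eq:lower}
 nN-m\ge(n-1)\min\{m,K-1\}\,.
\end{equation}
Consequently, $L(n,K,N)\ge(n-1)\min\{N,K-1\}$.
\end{thm}

\begin{IEEEproof}
Let $x_0=1$, $x_i=(2x_{i-1})^n$, and
$$A_i=x_i^{-1/(2n)}\diag(\sqrt{x_i},1,\ldots,1)\,.$$
The matrix $J=\VVV^\dagger\big(I_N\otimes\diag(1,0,\ldots,0)\big)\VVV$ satisfies $0\preceq J\preceq I$ and has rank at most $N$. Denote its leading $k\times k$ block by $J_k$, and define
\begin{equation}\label{eq:dk}
 d_k(x)=\det\big(I+(x-1)J_k\big)\,,
\end{equation}
with $d_0=1$. These polynomials have degree at most $N$, and non-negative coefficients that sum to $1$. By Lemma~\ref{lem:gains},
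\begin{equation}\label{eq:growth}
 d_k(x_i)\ge x_i^{1/n}d_{k-1}(x_i)\,.
\end{equation}

We claim that for $0\le j\le\min\{m,K-1\}$,
\begin{equation}\label{eq:claim}
 d_j(y)\ge y^j/x_j\qquad\text{for all }y\ge x_j\,.
\end{equation}
This is clear for $j=0$. If it holds for $j-1$, then \eqref{eq:growth} gives $d_j(x_j)\ge2x_j^{j-1}$. The terms of degree below $j$ contribute at most $x_j^{j-1}$ to this value. The remaining terms thus contribute at least $x_j^{j-1}$ at $x_j$, and at least $(y/x_j)^jx_j^{j-1}$ at $y$. This proves \eqref{eq:claim}.

Now take $j=\min\{m,K-1\}$. Since $x_j<x_K^{1/n}$,
$$x_K^N\ge d_m(x_K)\ge x_K^{(m-j)/n}d_j(x_K)>x_K^{\,j+(m-j-1)/n}\,.$$
Hence $nN>m+(n-1)j-1$, which is \eqref{eq:lower}. For the last assertion, note that if $m<K-1$, then \eqref{eq:lower} gives $m\le N$, so the loss is at least $(n-1)N$.
\end{IEEEproof}

\begin{remark}
For $N<K$, \eqref{eq:lower} forces $m\le N$. With fewer channel uses than users, these channels thus support at most one stream per channel use, regardless of the number of antennas.
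\end{remark}

\section{Optimal Triangularization of $2\times2$ Matrices}
\label{s:two}

For two antennas and real-valued matrices, an explicit construction meets the bound of Theorem~\ref{thm:lower}.

\begin{thm}[$K$-GMD for $2\times2$ matrices]\label{thm:two}
Let $A_1,\ldots,A_K$ be $2\times2$ matrices with $|\det A_i|=1$. For every $N$, they have a $K$-GMD with loss at most $2(K-1)$. If the matrices are real-valued, or if $K\le3$, they have a $K$-GMD with loss at most $K-1$.
\end{thm}

\begin{IEEEproof}
The construction appears in Appendix~\ref{app:two}. It relies on the polynomials of Appendix~\ref{app:interlacing}.
\end{IEEEproof}

\begin{remark}
By Theorem~\ref{thm:lower}, the value $K-1$ is optimal whenever $N\ge K-1$. For ten real-valued matrices, the loss drops from $1022$ to $9$. The precoder is complex-valued in general.
\end{remark}

\section{Space-Time Triangularization via Paraunitary Filters}
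\label{s:filters}

For general $n$, we first design a time-invariant precoder that has no edge effects, and then cut a block out of it. The loss is determined by the order of the precoder.

\subsection{From Filters to Blocks}

Let $\TT$ be the unit circle, and let $H^\infty$ denote the bounded analytic matrix functions on the unit disc. A \emph{filter of order at most $D$} is an $n\times n$ function $V=P/\psi$ that is unitary on $\TT$. Here $P$ is a matrix polynomial, $\psi$ is a scalar polynomial with no zeros in the closed disc, and both have degree at most $D$. It suffices to check that $\psi$ has no zeros in the open disc: zeros on $\TT$ cancel, since $V$ is bounded there.

Extend the standard basis $\be_1,\ldots,\be_n$ of $\CC^n$ to an orthonormal sequence in $L^2(\TT;\CC^n)$ by $\be_{k+n}=z\be_k$. A \emph{symbol} is a bounded measurable $n\times n$ function $F$ on $\TT$ with $|\det F|=1$. Its \emph{stationary gains} are
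\begin{equation}\label{eq:rk}
 r_k(F)=\inf\Big\|F\Big(\be_k+\sum_{l>k}c_l\be_l\Big)\Big\|_{L^2}\,,
\end{equation}
where the infimum is over finite sums. They depend only on $F^\dagger F$, and $r_{k+n}=r_k$. We write $r(F)=(r_1,\ldots,r_n)$, and say that $V$ \emph{equalizes} a constant matrix $A$ if $r(AV)=(1,\ldots,1)$.

\begin{lemma}\label{lem:spectral}
Let $F$ be a symbol.
\begin{enumerate}
\item[(a)] We have $r_1\cdots r_n=1$. Moreover, $F^\dagger F=T^\dagger T$ for some $T\in H^\infty$ such that $T(0)$ is lower triangular with diagonal $r(F)$.
\item[(b)] Suppose that $F^\dagger F=T^\dagger T$, where $T\in H^\infty$ and $T(0)$ is lower triangular with a positive diagonal and unit determinant. Then this diagonal is $r(F)$.
\item[(c)] If uniformly bounded symbols $F_j$ converge to $F$ almost everywhere, then $r(F_j)\to r(F)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
These are standard consequences of spectral factorization; see Appendix~\ref{app:filters}.
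\end{IEEEproof}

\begin{lemma}\label{lem:block}
If a filter of order at most $D$ equalizes $A_1,\ldots,A_K$, then for every $N$ these matrices have a $K$-GMD with loss at most $nD$.
\end{lemma}

\begin{IEEEproof}
Let $V=P/\psi$ be the filter, and assume that $m=n(N-D)$ is positive. The space $\mathcal K=\{f/\psi:\deg f<N\}\subset L^2(\TT)$ has dimension $N$. An orthonormal basis of it identifies $\mathcal K\otimes\CC^n$ with $\CC^{nN}$, and multiplication by $A_i$ with $\AAA_i$. The orthonormal vectors $V\be_m,\ldots,V\be_1$ lie in $\mathcal K\otimes\CC^n$. Take them, in this order, as the columns of $\VVV$. Each gain is then an infimum of the form \eqref{eq:rk}, for $F=A_iV$, restricted to $l\le m$. It is therefore at least $1$, and Lemma~\ref{lem:gains} applies.
\end{IEEEproof}

Two filters can be cascaded so that the second one sees a diagonal channel. This is the staggering idea of D-BLAST \cite{Foschini} and of \cite{KHE}, with the delay replaced by an all-pass filter.

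\begin{lemma}\label{lem:cascade}
Let $V_1,V_2$ be filters of orders at most $D_1,D_2$. There exists a filter $V$ of order at most $n(D_1+1)(D_2+1)-1$ such that, for every constant $A$ with $|\det A|=1$,
$$r(AV)=r(\Delta V_2)\,,\qquad\Delta\triangleq\diag r(AV_1)\,.$$
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:filters}.
\end{IEEEproof}

\subsection{$K$-GMD with Linear Loss}
\label{ss:linear}

\begin{thm}[Linear loss]\label{thm:linear}
Let $p$ be a prime and $\alpha\ge1$ an integer.
\begin{enumerate}
\item[(a)] If $n=p^\alpha$, then any $A_1,\ldots,A_K$ are equalized by a common filter of order at most $3\alpha nK$. Hence
$$L(n,K)\le3\alpha n^2K\,.$$
\item[(b)] If $n=2p^\alpha$ and $p$ is odd, then $L(n,K)\le2n^4K$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:linear}, and its idea is as follows. Multiplying a filter on the right by the shift $\be_k\mapsto\be_{k+1}$ permutes the stationary gains of all the users cyclically. We build a highly connected family of filters that is invariant under this operation. Its dimension, and the orders of its members, are linear in $K$. The gains are continuous on this family, so a Borsuk--Ulam theorem provides a member on which they are all equal.

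\subsection{Any Number of Antennas}
\label{ss:general}

The topological argument restricts $n$. We remove the restriction by a second, explicit filter, which handles diagonal matrices with two levels.

\begin{lemma}\label{lem:twolevel}
Let $0<\nu<n$, and let $\Delta_i=\beta_iI_\nu\oplus\gamma_iI_{n-\nu}$, $i=1,\ldots,K$, where $\beta_i,\gamma_i>0$ and $\det\Delta_i=1$. Then some filter of order at most $K$ equalizes all the $\Delta_i$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:twolevel}.
\end{IEEEproof}

\begin{thm}[Quadratic loss]\label{thm:quadratic}
For all $n$ and $K$,
$$L(n,K)\le72\,n^8K^2\,.$$
\end{thm}

\begin{IEEEproof}
By Bertrand's postulate, there is a prime $p$ with $n^2<p<2n^2$. Let $\tilde n=an$ be the least multiple of $n$ above $p$, and let $\nu=\tilde n-p$. Then $0<\nu\le n<a$ and $\tilde n\le2n^2$. We work with the $\tilde n\times\tilde n$ matrices $\tilde A_i=I_a\otimes A_i$.

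The vector $r(\tilde A_i)$ consists of $a$ copies of $r(A_i)$. Hence there is a permutation matrix $\Pi$, independent of $i$, such that
$$\Pi^\dagger\diag r(\tilde A_i)\,\Pi=\beta_iI_\nu\oplus\gamma_i\Delta_i'\,,$$
where $\beta_i=r_1(A_i)$, $\gamma_i>0$, and $\Delta'_i$ is $p\times p$ with unit determinant. By Theorem~\ref{thm:linear}(a), a filter $V'$ of order at most $3pK$ equalizes all the $\Delta_i'$. Lemma~\ref{lem:cascade}, with $V_1=I$ and $V_2=\Pi(I_\nu\oplus V')$, then gives a filter $V''$ with
$$\diag r(\tilde A_iV'')=\beta_iI_\nu\oplus\gamma_iI_p\,.$$
Cascading $V''$ with the filter of Lemma~\ref{lem:twolevel}, we equalize all the $\tilde A_i$ with an order $D$ that satisfies
$$D+1\le\tilde n^2(3pK+1)(K+1)\,.$$
Finally, apply Lemma~\ref{lem:block} to $\lfloor N/a\rfloor$ copies of $\tilde A_i$. Including the unused channel uses, the loss is at most $\tilde n(D+1)\le8n^6\cdot6n^2K\cdot\frac32K$.
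\end{IEEEproof}

If the loss may grow slowly with $N$, then Theorem~\ref{thm:linear} already determines the block length for every $n$.

\begin{thm}[Optimal block length]\label{thm:length}
For all $n$, $K$ and $N$,
$$(n-1)\min\{N,K-1\}\le L(n,K,N)\le9n^3K^{1/3}N^{2/3}.$$
In particular, for fixed $n$ and any sequence of pairs $(K,N)$, the fraction $L(n,K,N)/(nN)$ tends to zero \emph{if and only if} $N/K\to\infty$.
\end{thm}

\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:lower}. The upper bound is trivial for $N<K$. Otherwise, let $t=n(N/K)^{1/3}$, choose a prime $p\in[t,2t]$, and write $p=an+j$ with $0\le j<n$.

The unit vector $\bw=n^{-1/2}\sum_{l=1}^n\be_l\otimes\be_l$ occupies $n$ channel uses, and
$$\|(I_n\otimes A_i)\bw\|^2=\tr(A_i^\dagger A_i)/n\ge1\,.$$
Take $a$ full channel uses and $j$ disjoint copies of $\bw$. This defines an isometry $\iota$ from $\CC^p$ into $a+jn\le(p+n^3)/n$ channel uses, such that for all $\bv$,
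$$\|(I\otimes A_i)\iota\bv\|\ge\|A_i'\bv\|\,,\qquad A_i'\triangleq(I_a\otimes A_i)\oplus I_j\,.$$
Apply Theorem~\ref{thm:linear}(a) to $N'=\lfloor N/(a+jn)\rfloor$ copies of the $p\times p$ matrices $A'_i$, and multiply the precoder on the left by $I_{N'}\otimes\iota$. No gain decreases. By Lemma~\ref{lem:gains}, we obtain a $K$-GMD with
$$m\ge pN'-3p^2K\ge nN-n^4N/p-4p^2K\,.$$
The loss is at most $(n^3+16n^2)K^{1/3}N^{2/3}$, and $16n^2\le8n^3$.
\end{IEEEproof}

\begin{remark}
By \cite[Lemma~1]{KHE}, each of our upper bounds also holds for the joint triangularization of $K+1$ matrices with equal, but not necessarily constant, diagonals.
\end{remark}

\section{Discussion}
\label{s:discussion}

Theorem~\ref{thm:length} shows that any fixed fraction of the multicast capacity is attained by scalar codes of equal rates, with a block length linear in the number of users. The exact value of $L(n,K)$ remains open in general. Theorems~\ref{thm:lower} and~\ref{thm:two} lead us to conjecture that
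$$L(n,K)=(n-1)(K-1)\,.$$

For $n=12,15,20,\ldots$ we have not proved even that $L(n,K)=O(K)$. The Borsuk--Ulam theorem that we use fails for cyclic groups whose order is not a prime power \cite{BasuGhosh}, so a further idea seems to be needed.

The constants in Section~\ref{s:filters} were not optimized, and for small $K$ the bound $n^K-n$ may be better. Moreover, Theorem~\ref{thm:linear} is an existence result. An efficient algorithm for finding its filter would be of interest.

\appendices

\section{Interlacing Polynomials}
\label{app:interlacing}

The first lemma is a form of the converse to Cauchy's interlacing theorem \cite{FanPall}. For $\operatorname{Im}x>0$ we take $\arg x\in(0,\pi)$.

\begin{lemma}\label{lem:realize}
For $k_0\le k\le m$, let $d_k$ be a polynomial of degree at most $k$ with non-negative coefficients and $d_k(1)=1$. Suppose that, whenever $\operatorname{Im}x>0$, all the $d_k(x)$ are non-zero and
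\begin{equation}\label{eq:arg}
 0\le\arg\frac{d_{k+1}(x)}{d_k(x)}\le\arg x\,,\qquad k_0\le k<m\,.
\end{equation}
Then there is an $m\times m$ matrix $J$, with $0\preceq J\preceq I$, that satisfies \eqref{eq:dk} for $k_0\le k\le m$.
\end{lemma}

\begin{IEEEproof}
Equation \eqref{eq:dk} says that the characteristic polynomial of $J_k$ is $c_k(\lambda)=\lambda^kd_k(1-1/\lambda)$. This polynomial is monic of degree $k$. The roots of $d_k$ are real and non-positive, so those of $c_k$ lie in $[0,1]$. Take $J_{k_0}$ diagonal.

If $\operatorname{Im}\lambda>0$, then by \eqref{eq:arg} the argument of $c_{k+1}/c_k$ lies between $\arg\lambda$ and $\arg(\lambda-1)$. This real rational function therefore maps the upper half-plane into itself, and so has the form
$$\frac{c_{k+1}(\lambda)}{c_k(\lambda)}=\lambda-\tau-\sum_l\frac{w_l}{\lambda-\lambda_l}\,,$$
where $\tau$ is real, $w_l>0$, and the $\lambda_l$ are distinct eigenvalues of $J_k$. Let $\bq_l$ be corresponding unit eigenvectors. Bordering $J_k$ by the vector $\sum_l\sqrt{w_l}\,\bq_l$ and the corner entry $\tau$ gives the required Hermitian matrix $J_{k+1}$.
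\end{IEEEproof}

Given positive numbers $s_0,\ldots,s_\ell$, let
\begin{equation}\label{eq:h}
 h(s)=\prod_{l=0}^{\ell}\frac{s^n-s_l^n}{s-s_l}\,,
\end{equation}
and define polynomials $f_j$, $j\ge0$, by
\begin{equation}\label{eq:f}
 f_j(s^n)=\frac1n\sum_{\omega^n=1}(\omega s)^jh(\omega s)\,.
\end{equation}
That is, $f_j$ collects the terms of $s^jh(s)$ whose exponents are divisible by $n$. Its coefficients are non-negative. Since $h(\omega s_l)=0$ for $\omega\ne1$,
\begin{equation}\label{eq:fvalues}
 f_{j+n}(x)=xf_j(x)\,,\qquad f_j(s_l^n)=s_l^j\,h(s_l)/n\,.
\end{equation}
For $s_0=\cdots=s_\ell=1$, the next lemma is a known interlacing property of Veronese sections; see \cite{Jochemko}.

\begin{lemma}\label{lem:sections}
If $\operatorname{Im}x>0$, then the numbers $f_j(x)$ are non-zero, and have arguments $\theta_0\le\theta_1\le\cdots$ with $\theta_{j+n}=\theta_j+\arg x$.
\end{lemma}

\begin{IEEEproof}
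For $\ell=0$, $f_j$ is a positive multiple of $x^{\lceil j/n\rceil}$. Appending a factor with parameter $c$ to \eqref{eq:h} replaces $f_j$ by a positive multiple of $\hat f_j=\sum_{t=j}^{j+n-1}c^{-t}f_t$. At $x$, these terms lie in a sector of angle less than $\pi$. Hence $\hat f_j(x)$ is non-zero, with an argument $\hat\theta_j\in[\theta_j,\theta_{j+n-1}]$, and $\hat\theta_{j+n}=\hat\theta_j+\arg x$.

The terms common to $\hat f_j$ and $\hat f_{j+1}$ have a sum with argument $\theta\in[\theta_{j+1},\theta_{j+n-1}]$. Adding the term $t=j$ cannot increase this argument, and adding the term $t=j+n$ cannot decrease it. Thus $\hat\theta_j\le\theta\le\hat\theta_{j+1}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:two}}
\label{app:two}

We may assume that $m\triangleq2N-K+1$ is positive. The proof has four steps.

\paragraph{Choice of basis}
If the matrices are real or $K\le3$, there is a unit vector $\bu$ with
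$$\|A_i\bu\|^2\ge\tr(A_i^\dagger A_i)/2\ge1\qquad\text{for all }i\,.$$
For real matrices, take $\bu=(1,\sqrt{-1})^T/\sqrt2$. For $K\le3$, the differences $\|A_i\bu\|^2-\tr(A_i^\dagger A_i)/2$ are linear forms in $\bu\bu^\dagger-I/2$, which ranges over a centered sphere in a real three-dimensional space. Choose a point of this sphere on which two of the forms vanish, and choose its sign so that the third is non-negative.

The function $\min_i\|A_i\bu\|$ also takes a value at most $1$. By continuity, we may choose $\bu$ so that it equals $1$. List the numbers $\|A_i\bu\|^2$ as
\begin{equation}\label{eq:sorted}
 1=s_0\le s_1\le\cdots\le s_{K-1}\,.
\end{equation}
In the general case, choose $\bu$ with $\|A_1\bu\|=1$, and list these numbers in any order with $s_0=1$. Complete $\bu$ to an orthonormal basis $\bu,\bu'$.

\paragraph{Polynomials}
For $0\le k\le m$, let $h_k(s)=\prod_l(s+s_l)$, where $0\le l\le\min\{k,K-1\}$, and define $d_k$ by
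\begin{equation}\label{eq:Phi}
 \frac{d_k(s^2)}{s^k}=\Phi_k(s)\triangleq\frac{h_k(s)+(-1)^kh_k(-s)}{h_k(1)}\,.
\end{equation}
Then $d_k(1)=1$, $\deg d_k\le k$, $\deg d_m\le N$, and $x^{\lceil k/2\rceil}$ divides $d_k$. In the notation \eqref{eq:f}, with $n=2$ and $h=h_k$, the polynomial $d_k$ is a positive multiple of $f_k$, and $d_{k+1}$ is a non-negative combination of $f_{k+1}$ and $f_{k+2}$. Lemma~\ref{lem:sections} thus gives \eqref{eq:arg}.

Let $J$ be the matrix of Lemma~\ref{lem:realize}. Its rank is $\deg d_m\le N$, and $1$ is an eigenvalue of $J_k$ with multiplicity at least $k/2$.

\paragraph{Precoder}
Let $Y=(I-J)^{1/2}$, regard $\CC^k$ as the span of the first $k$ coordinates of $\CC^m$, and let $\mathcal F_k=\CC^k\cap\ker Y$. Then $\dim\mathcal F_k\ge k/2\ge\dim Y\CC^k$. By matching orthonormal bases adapted to these two chains of subspaces, we obtain an isometry $\iota:Y\CC^m\to\mathcal F_m$ that maps $Y\CC^k$ into $\mathcal F_k$ for every $k$. The matrix $Z=\iota Y$ is upper triangular, and
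$$Z^\dagger Z=I-J\,,\qquad JZ=Z\,,\qquad Z^2=0\,.$$
In particular, its diagonal is zero. Write $J=B^\dagger B$, where $B$ is $N\times m$, and set
$$\VVV=B\otimes\bu+BZ\otimes\bu'\,.$$
Then $\VVV^\dagger\VVV=J+Z^\dagger JZ=I$.

\paragraph{Gains}
Fix a user, with $\|A_i\bu\|^2=s=s_j$. There are orthonormal vectors $\bq,\bq'$ and a scalar $c$ such that $A_i\bu=\sqrt s\,\bq$ and $A_i\bu'=c\sqrt s\,\bq+\bq'/\sqrt s$. Since $Z^2=0$,
$$\AAA_i\VVV=\big(\sqrt s\,B\otimes\bq+BZ\otimes\bq'/\sqrt s\big)(I+cZ)\,.$$
The last factor is upper triangular with a unit diagonal, so it does not affect the gains. The first factor has Gram matrix $sJ+(I-J)/s$. Hence $(\rho_1\cdots\rho_k)^2=\Phi_k(s)$.

For $k\ge K-1$ we have $h_k(-s)=0$, so $\Phi_k(s)$ does not depend on $k$. Thus $\rho_k=1$ for $k\ge K$. Deleting the first $K-1$ columns of $\VVV$ cannot decrease the remaining gains, so Lemma~\ref{lem:gains} gives a loss of at most $2(K-1)$.

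Under \eqref{eq:sorted}, no column needs to be deleted. Indeed, for $k\le K-1$,
$$\Phi_k(s)=\prod_{l=0}^k\frac{s+s_l}{1+s_l}\cdot\Big(1-\prod_{l=0}^k\frac{s-s_l}{s+s_l}\Big)\,.$$
The first factor is non-decreasing in $k$, since $s\ge1$. So is the second, since the ratios in it lie in $[0,1)$ for $l<j$ and vanish for $l=j$. All the gains are therefore at least $1$, and the loss is $2N-m=K-1$. \hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lem:spectral} and~\ref{lem:cascade}}
\label{app:filters}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:spectral}]
We use the spectral factorization theorem \cite{WienerMasani}: a positive definite function $W$ on $\TT$, with $W$ and $W^{-1}$ bounded, equals $T^\dagger T$, where $T,T^{-1}\in H^\infty$ and $\log|\det T(0)|^2$ is the mean of $\log\det W$.

Suppose that $F^\dagger F=T^\dagger T$, where $T\in H^\infty$ and $T(0)$ is lower triangular with positive diagonal $t_1,\ldots,t_n$. For $k\le n$ and $f=\be_k+\sum_{l>k}c_l\be_l$,
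$$\|Ff\|_{L^2}=\|Tf\|_{L^2}\ge\|T(0)f(0)\|\ge t_k\,,$$
so $r_k\ge t_k$. The spectral factor of $F^\dagger F$ has this form after multiplication on the left by a constant unitary matrix. For it, $t_1\cdots t_n=1$, and $f=t_kT^{-1}\be_k$ is a limit of admissible sums that attains equality. This proves (a).

In (b), we have $r_k\ge t_k$ and both products equal $1$, so $r_k=t_k$. In (c), dominated convergence and \eqref{eq:rk} give $\limsup_jr_k(F_j)\le r_k(F)$ for every $k$. Since the product of the $n$ gains is always $1$, each of them converges.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cascade}]
Write $V_2=P/\psi$. The function $b=z^{D_2+1}\overline{\psi}/\psi$ on $\TT$ is a Blaschke product of degree at most $D_2+1$ with $b(0)=0$, and
$$bV_2^{-1}=z^{D_2+1}P^\dagger/\psi\in zH^\infty\,.$$
Let $\Lambda(z)=\diag(z^{n-1},\ldots,z,1)$ and
$$V=V_1(b^n)\,\Lambda(b)\,V_2\,.$$
This is a filter of order at most $(nD_1+n-1)(D_2+1)+D_2$, as required.

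Let $T_1$ and $T_2$ be the factors of $AV_1$ and $\Delta V_2$ given by Lemma~\ref{lem:spectral}(a). The $(k,l)$ entry of $\Lambda(z)^{-1}T_1(z^n)\Lambda(z)$ is $z^{k-l}[T_1(z^n)]_{kl}$. Since $T_1(0)$ is lower triangular, this matrix equals $\Delta+zE(z)$ with $E\in H^\infty$. Hence $AV$ differs from $(\Delta+bE(b))V_2$ by a left factor that is unitary on $\TT$. Multiplying further on the left by $T_2V_2^{-1}\Delta^{-1}$, which is also unitary on $\TT$, gives
$$T=T_2+T_2\,(bV_2^{-1})\,\Delta^{-1}E(b)\,V_2\,.$$
Thus $(AV)^\dagger AV=T^\dagger T$, with $T\in H^\infty$ and $T(0)=T_2(0)$. Lemma~\ref{lem:spectral}(b) completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:linear}}
\label{app:linear}

Let $\kappa$ be a power of $p$, and let $\zeta=\exp(2\pi\sqrt{-1}/\kappa)$. Denote by $E_\mu$ the join of $\mu+1$ copies of $\ZZ/\kappa$. A point $\xi\in E_\mu$ is given by weights $\lambda_0,\ldots,\lambda_\mu\ge0$ of sum $1$ and labels $g_0,\ldots,g_\mu\in\ZZ/\kappa$, where $g_t$ is ignored if $\lambda_t=0$. We write $\xi^+$ for the point obtained by adding $1$ to all the labels. The complex $E_\mu$ is $(\mu-1)$-connected \cite{Matousek}.

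\subsection{A Borsuk--Ulam Theorem}

The following result is known. Theorems of this type go back to Munkholm \cite{Munkholm}, and a sharper one appears in \cite{Crabb}. We recall the standard proof.

\begin{lemma}\label{lem:bu}
Let $j_1,\ldots,j_t$ be integers not divisible by $\kappa$, and let $\sigma=\sum_l\gcd(j_l,\kappa)$. Any continuous functions $\phi_l:E_{2\sigma+1}\to\CC$ with $\phi_l(\xi^+)=\zeta^{j_l}\phi_l(\xi)$ have a common zero.
\end{lemma}

\begin{IEEEproof}
Let $\ZZ/\kappa$ act on the sphere $S^{2\sigma+1}\subset\CC^{\sigma+1}$ by the character $\chi:1\mapsto\zeta$. The action is free, so by connectivity the sphere maps equivariantly to $E_{2\sigma+1}$. The equivariant K-theory ring of this sphere is $\ZZ[\chi]/\big(\chi^\kappa-1,(1-\chi)^{\sigma+1}\big)$ \cite[Sec.~2.7]{Atiyah}.

If there is no common zero, the bundle $\bigoplus_l\chi^{j_l}$ has a nowhere vanishing equivariant section over the sphere. Its Euler class $\prod_l(1-\chi^{j_l})$ then vanishes in this ring. Substituting $\chi=\zeta$ shows that $(1-\zeta)^{\sigma+1}$ divides $\prod_l(1-\zeta^{j_l})$ in $\ZZ[\zeta]$. This is impossible, because $1-\zeta^{j_l}$ is a unit multiple of $(1-\zeta)^{\gcd(j_l,\kappa)}$, and $1-\zeta$ is not a unit.
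\end{IEEEproof}

\subsection{A Family of Filters}

Let $q\ge2$ divide both $n$ and $\kappa$. Let $Q$ be a real orthogonal matrix of size $n/q$ with $Q^\kappa=I$, and define
$$\Omega(z)=\begin{pmatrix}0&z\\ I_{q-1}&0\end{pmatrix}\otimes Q\,.$$
Then $\Omega(z)^\kappa=z^{\kappa/q}I$. Moreover, every integer power of $\Omega(z)$ is a power of $z$ times a matrix polynomial of degree at most $1$. We write $F\sim F'$ if $F$ and $F'$ differ by a scalar function of modulus $1$ on $\TT$. Such a factor does not affect the gains.

\begin{lemma}\label{lem:family}
There exist filters $V_\xi$, $\xi\in E_\mu$, with real coefficients and of order at most $2\mu+n$, such that:
\begin{enumerate}
\item[(i)] $V_{\xi^+}\sim V_\xi\,\Omega$.
\item[(ii)] For all constant matrices $A$ and $U$, with $|\det A|=1$ and $U$ unitary, $r(AV_\xi U)$ is continuous in $\xi$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $C=\Omega(1)$, so that $C^\kappa=I$. We construct two factors. The first converts the action of $\Omega$ into that of the constant matrix $C$, and the second absorbs the action of $C$.

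\emph{First factor.}
For $0\le a\le1$, let $b_a(z)=(z+a)/(1+az)$. Then $b_0=z$ and $b_1=1$, and $b_a(z)$ is continuous in $a$ for every $z\in\TT\setminus\{-1\}$. Let $a_t=\sum_{l\ge t}\lambda_l$, so that $a_0=1$ and $a_{\mu+1}=0$. Represent the labels by integers, and set
$$Y_\xi=\prod_{t=0}^{\mu}\Omega(b_{a_t})^{-g_t}\,\Omega(b_{a_{t+1}})^{g_t}\,,$$
with $t$ increasing from left to right. If $\lambda_t=0$, the $t$-th factor is $I$. Changing a representative changes $Y_\xi$ only by a scalar function. Hence $Y_\xi$ is well defined up to $\sim$. Regrouping gives
$$Y_\xi=C^{-g_0}\Big(\prod_{t=1}^{\mu}\Omega(b_{a_t})^{g_{t-1}-g_t}\Big)\Omega(z)^{g_\mu}\,.$$
Thus, up to $\sim$, $Y_\xi$ is a real filter of order at most $\mu+1$, and
\begin{equation}\label{eq:Y}
 Y_{\xi^+}\sim C^{-1}Y_\xi\,\Omega\,.
\end{equation}

\emph{Second factor.}
Let $\delta=\lceil\mu/n\rceil$. Among the complex $n\times n$ matrix polynomials of degree at most $\delta$, those with identically zero determinant form an algebraic cone $\Sigma$. We claim that its codimension is at least $n\delta+1$. Consider the $n\times n$ matrix $\Xi(z)=\left(\begin{smallmatrix}0&z\\ I_{n-1}&0\end{smallmatrix}\right)$. For a non-zero scalar polynomial $f$ of degree at most $n\delta$, the matrix $f(\Xi(z))$ has degree at most $\delta$, and determinant $\prod_{w^n=z}f(w)\not\equiv0$. So a linear space of dimension $n\delta+1$ meets $\Sigma$ only at $0$, and the claim follows from the projective dimension theorem. The real points of $\Sigma$ therefore have codimension greater than $\mu$ among the real matrix polynomials.

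For real matrix polynomials $B_0,\ldots,B_\mu$ of degree at most $\delta$, let
$$F_\xi=\sum_{t=0}^\mu\lambda_tB_t\,C^{g_t}\,,\qquad\text{so that }F_{\xi^+}=F_\xi C\,.$$
For each $\xi$, the linear map $(B_t)\mapsto F_\xi$ is onto, so the condition $F_\xi\in\Sigma$ has codimension greater than $\mu$. Since $E_\mu$ is a finite union of $\mu$-simplices, the tuples $(B_t)$ that satisfy this condition for some $\xi$ form a semialgebraic set of positive codimension. Fix a tuple outside this set. Then $\det F_\xi\not\equiv0$ for all $\xi$.

We now apply the matrix Fej\'er--Riesz theorem \cite{FejerRiesz}. It gives a unique matrix polynomial $O_\xi$ of degree at most $\delta$ such that $O_\xi^\dagger O_\xi=F_\xi^\dagger F_\xi$ on $\TT$, $\det O_\xi$ has no zeros in the open disc, and $O_\xi(0)$ is positive definite. By uniqueness, $O_\xi$ has real coefficients and $O_{\xi^+}=C^{-1}O_\xi C$.

Furthermore, $O_\xi$ is continuous in $\xi$. Indeed, its coefficients are bounded, and any subsequential limit $O$ along $\xi_j\to\xi$ satisfies $O^\dagger O=F_\xi^\dagger F_\xi$ and $O(0)\succeq0$. Then $\det O\not\equiv0$, so by Hurwitz's theorem $\det O$ has no zeros in the open disc, and $O=O_\xi$.

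It follows that
$$W_\xi=F_\xi O_\xi^{-1}=F_\xi\operatorname{adj}(O_\xi)/\det O_\xi$$
is a real filter of order at most $n\delta\le\mu+n-1$, and that $W_{\xi^+}=W_\xi C$.

\emph{The product.}
Take $V_\xi\sim W_\xi Y_\xi$, of order at most $2\mu+n$. Property (i) follows from \eqref{eq:Y}. On each closed simplex of $E_\mu$, fix integer labels. If $\xi_j\to\xi$ in this simplex, then $W_{\xi_j}Y_{\xi_j}\to W_\xi Y_\xi$ at all but finitely many points of $\TT$. By Lemma~\ref{lem:spectral}(c), the gains are continuous on each of the finitely many closed simplices, which proves (ii).
\end{IEEEproof}

We shall also use the identity
\begin{equation}\label{eq:gcd}
 \sum_{j=1}^{p^\alpha-1}\gcd(j,p^\alpha)=\alpha(p^\alpha-p^{\alpha-1})\,,
\end{equation}
which follows by grouping the terms according to their value.

\subsection{The Case $n=p^\alpha$}

Take $q=\kappa=n$ and $Q=1$. Then $\Omega\be_k=\be_{k+1}$, so $r_k(F\Omega)=r_{k+1}(F)$. Let
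$$\sigma=K\sum_{1\le j\le n/2}\gcd(j,n)\,.$$
By \eqref{eq:gcd}, $2\sigma/K$ equals $\alpha(n-n/p)$ for odd $p$, and $(\alpha+1)n/2$ for $p=2$. In both cases $2\sigma\le\alpha nK$. Take the family of Lemma~\ref{lem:family} with $\mu=2\sigma+1$, and define
$$\phi_{ij}(\xi)=\sum_{k=1}^n\zeta^{-jk}\log r_k(A_iV_\xi)$$
for $1\le i\le K$ and $1\le j\le n/2$. These functions are continuous, and $\phi_{ij}(\xi^+)=\zeta^j\phi_{ij}(\xi)$. By Lemma~\ref{lem:bu}, they have a common zero $\xi$.

For each $i$, the sequence $\log r_k(A_iV_\xi)$ is real and has zero sum. All of its discrete Fourier coefficients therefore vanish, so $V_\xi$ equalizes $A_i$. The order of $V_\xi$ is at most
$$4\sigma+2+n\le2\alpha nK+n+2\le3\alpha nK\,.$$
Lemma~\ref{lem:block} now proves part (a).

\subsection{The Case $n=2p^\alpha$}

Assume first that the $A_i$ are real. Take $q=p^\alpha$ and $\kappa=pq$, and let $Q$ be the rotation of the plane by $2\pi/\kappa$.

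For a symbol $F$, let $S_k(F)$ be the $2\times2$ Gram matrix of the components of $F\be_{2k-1}$ and $F\be_{2k}$ that are orthogonal to all $F\be_l$, $l>2k$. It depends only on $F^\dagger F$ and has period $q$ in $k$. Moreover,
$$\det S_k=(r_{2k-1}r_{2k})^2\,,\qquad S_k(F\Omega)=Q^TS_{k+1}(F)\,Q\,.$$

Let $S_{ik}=S_k(A_iV_\xi)$. This matrix is real symmetric, since $A_iV_\xi$ has real coefficients. If $U$ is a $2\times2$ unitary matrix with second column $\bu$, then
$$\bu^\dagger S_{ik}\bu=r_{2k}\big(A_iV_\xi(I_q\otimes U)\big)^2\,.$$
Hence $S_{ik}$ is continuous in $\xi$.

Let $\bc=(1,-\sqrt{-1})^T$, so that $Q\bc=\zeta\bc$. A real symmetric matrix $S$ satisfies $\bc^TS\bc=0$ only if it is a multiple of $I$. For each $i$, consider the functions
\begin{align*}
 &\sum_{k=1}^q\zeta^{-pjk}\,\bc^TS_{ik}\bc\,,&&0\le j<q\,,\\
 &\sum_{k=1}^q\zeta^{-pjk}\log\det S_{ik}\,,&&1\le j<q/2\,.
\end{align*}
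Under $\xi\mapsto\xi^+$, they are multiplied by $\zeta^{2+pj}$ and by $\zeta^{pj}$, respectively. Since $p$ is odd, $\gcd(2+pj,\kappa)=1$. By \eqref{eq:gcd}, the number $\sigma$ of Lemma~\ref{lem:bu} satisfies
$$2\sigma\le K(2q+\alpha pq)\le2q^2K=n^2K/2\,.$$

Taking $\mu=2\sigma+1$, we obtain a common zero. At this point every $S_{ik}$ is a multiple of $I$, and $\det S_{ik}$ does not depend on $k$. Since $\prod_{k=1}^q\det S_{ik}=1$, it follows that $S_{ik}=I$. Hence $V_\xi$ equalizes all the $A_i$, and its order $D$ satisfies
$$D+1\le n^2K+n+3\le2n^2K\,.$$

For complex $A_i$, apply this result to the real matrices $\diag r(A_i)$, and use Lemma~\ref{lem:cascade} with $V_1=I$. This gives an equalizing filter of order less than $2n^3K$, and Lemma~\ref{lem:block} proves part (b). \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:twolevel}}
\label{app:twolevel}

Let $s_0=1$ and $s_i=(\gamma_i/\beta_i)^{2/n}$. Since $\det\Delta_i=1$, we have $\gamma_i^2=s_i^\nu$. Form the polynomials \eqref{eq:f} from $s_0,\ldots,s_K$, and let
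$$d_{K+k}=n\,f_{\nu k}/h(1)\,,\qquad k=0,\ldots,n\,.$$
The degree of $d_{K+k}$ is at most $\big(\nu k+(K+1)(n-1)\big)/n$, which is less than $K+k+1$. By \eqref{eq:fvalues} and Lemma~\ref{lem:sections}, the other hypotheses of Lemma~\ref{lem:realize} hold as well. Let $J$ be the resulting matrix, of size $K+n$.

Since $d_{K+n}=x^\nu d_K$, the matrices $J$ and $J_K\oplus I_\nu\oplus0_{n-\nu}$ have the same eigenvalues. Hence
$$J=\Gamma^\dagger(J_K\oplus I_\nu\oplus0_{n-\nu})\,\Gamma$$
for some unitary $\Gamma$, which we partition into blocks of sizes $K$ and $n$. We use $\Gamma$ as the state-space matrix of a lossless system \cite{Vaidyanathan}:
$$\Psi(z)=(I-z\Gamma_{11})^{-1}\Gamma_{12}\,,\qquad V(z)=\Gamma_{22}+z\Gamma_{21}\Psi(z)\,.$$
Then
\begin{equation}\label{eq:state}
 \Gamma\begin{pmatrix}z\Psi\\ I\end{pmatrix}=\begin{pmatrix}\Psi\\ V\end{pmatrix},
\end{equation}
so $V$ is unitary on $\TT$. The denominator $\det(I-z\Gamma_{11})$ has no zeros in the open disc. Thus $V$ is a filter of order at most $K$.

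Fix $i$, and consider the positive definite matrix
$$X=\gamma_i^{-2}\big(I+(s_i^n-1)J\big)=\Gamma^\dagger(X_K\oplus\Delta_i^{-2})\,\Gamma\,,$$
where $X_K$ is the leading $K\times K$ block of $X$. By \eqref{eq:fvalues} and $\gamma_i^2=s_i^\nu$, the leading minors of $X$ of sizes $K,\ldots,K+n$ are all equal. Write $X^{-1}=M^\dagger M$, where $M$ is lower triangular with a positive diagonal. Then $M_{11}^\dagger M_{11}=X_K^{-1}$, and $M_{22}$ has a unit diagonal.

Multiply the identity $M^\dagger M=\Gamma^\dagger(X_K^{-1}\oplus\Delta_i^2)\Gamma$ on the right by $\left(\begin{smallmatrix}z\Psi\\ I\end{smallmatrix}\right)$, and on the left by its adjoint. By \eqref{eq:state}, on $\TT$ the term $\Psi^\dagger X_K^{-1}\Psi$ appears on both sides. Cancelling it leaves
$$T^\dagger T=V^\dagger\Delta_i^2V\,,\qquad T\triangleq M_{22}+zM_{21}\Psi\,.$$
The rational function $T$ has no poles in the open disc and is bounded on $\TT$, so $T\in H^\infty$. Since $T(0)=M_{22}$, Lemma~\ref{lem:spectral}(b) shows that $V$ equalizes $\Delta_i$. \hfill$\blacksquare$

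\end{document}
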